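\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Approximating Partition in Near-Linear Time:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Lian, Mao, and Zhang (STOC 2024) gave a randomized $\tO(n+1/\eps)$-time weak approximation scheme for Subset Sum, and hence an equally fast FPTAS for Partition. Their proof and its later derandomization both rest on a theorem of Szemer\'edi and Vu about arithmetic progressions in sumsets. We give a short proof in which a pigeonhole argument takes the place of that theorem. The argument is constructive, so it also finds the subset. The only outside tool is the fast computation of the sumset of two sets.
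\end{abstract}

\section{Introduction}

\paragraph{Subset Sum}
An instance consists of a multi-set $X$ of $n$ positive integers, called items, and a target $t$. Write $\Sigma(Y)$ for the sum of a subset $Y\subseteq X$. The goal is a subset $Y^*$ of largest sum subject to $\Sigma(Y^*)\le t$. Fully polynomial-time approximation schemes (FPTASes) for this problem go back to Ibarra and Kim~\cite{IK75}, and a $(1-\eps)$-approximation can be found in $\tO(n+1/\eps^2)$ time~\cite{KMPS03}.\footnote{$\tO(\cdot)$ suppresses factors polylogarithmic in $n/\eps$.} Bringmann and Nakos~\cite{BN21b} showed that a polynomial improvement is equivalent to a subquadratic algorithm for $(\min,+)$-convolution.

\paragraph{Partition}
Setting $t=\Sigma(X)/2$ gives the Partition problem. Here a sequence of papers lowered the exponent of $1/\eps$ (Table~\ref{tab:history}), until Chen, Lian, Mao, and Zhang~\cite{CLMZ24} reached $\tO(n+1/\eps)$. They later made their algorithm deterministic~\cite{CLMZ25}. The Strong Exponential Time Hypothesis rules out time $\mathrm{poly}(n)/\eps^{1-\delta}$ for every constant $\delta>0$~\cite{ABHS22}.

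\paragraph{Weakly Approximating Subset Sum}
Both near-linear algorithms solve a more general task, introduced by Mucha, W\k{e}grzycki, and W\l{}odarczyk~\cite{MWW19}. A \emph{weak approximation scheme} may overshoot the target a little: it has to return $Y\subseteq X$ with
\begin{equation}\label{eq:weak}
 (1-\eps)\Sigma(Y^*)\le \Sigma(Y)\le (1+\eps)t .
\end{equation}
The near-linear schemes that we know of~\cite{CLMZ24,CLMZ25} depend on a deep theorem of Szemer\'edi and Vu~\cite{SV06}. This paper shows that they need not.

\subsection{Our Results}
We give a new proof of the main theorem of~\cite{CLMZ24}.

\begin{theorem}\label{thm:main}
For every constant $c>0$, Subset Sum has a randomized weak approximation scheme that runs in $\tO(n+1/\eps)$ time and fails with probability at most $(n/\eps)^{-c}$.
\end{theorem}

Suppose that $t=\Sigma(X)/2$ and that $Y$ satisfies~\eqref{eq:weak}. If $\Sigma(Y)>t$, then $(1-\eps)t\le\Sigma(X\setminus Y)\le t$. So $Y$ or its complement is a feasible $(1-\eps)$-approximation, which gives the result for Partition.

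\begin{theorem}\label{thm:partition}
For every constant $c>0$, Partition has a randomized FPTAS that runs in $\tO(n+1/\eps)$ time and fails with probability at most $(n/\eps)^{-c}$.
\end{theorem}

Apart from the standard Lemma~\ref{lem:sumset} on computing sumsets, the proof is self-contained.

\begin{table}[ht]
\centering
\caption{Subquadratic approximation schemes. A dagger marks a randomized algorithm.}
\label{tab:history}
\begin{tabular}{lll}
\toprule
Running time & Partition & Weak Subset Sum\\
\midrule
$\tO(n+1/\eps^{5/3})$ & \cite{MWW19}$^\dagger$ & \cite{MWW19}$^\dagger$\\
$\tO(n+1/\eps^{3/2})$ & \cite{BN21b} & \cite{BN21b}$^\dagger$, \cite{WC22}\\
$\tO(n+1/\eps^{5/4})$ & \cite{DJM23,WC22} & \\
$\tO(n+1/\eps)$ & \cite{CLMZ24}$^\dagger$, \cite{CLMZ25}, here$^\dagger$ & \cite{CLMZ24}$^\dagger$, \cite{CLMZ25}, here$^\dagger$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}
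The outline is that of~\cite{CLMZ24}. It suffices to treat items that agree up to a factor of two, and subsets of about $k$ items or their complements. The items are scattered into buckets, and the sums from different buckets are merged along a binary tree, with rounding at every level. Each node then holds a set of integers in $[0,U]$, where $U=\tO(1/\eps)$. If every level has total size $\tO(U)$, output-sensitive sumset computation handles the whole tree. Otherwise one has to show that the subset sums leave no wide gap in the middle of their range. This is where~\cite{CLMZ24} obtains a long arithmetic progression from the Szemer\'edi--Vu theorem.

Much less than a progression is needed. Suppose that the sets used so far let us shift a sum by any amount in $[0,L]$, up to a small error. A further set $A\subseteq[0,U]$ has about $|A|L/U$ points in some window of length $L$. So it has two points whose distance $d$ is at most $L$ and at least about $|A|L/U$. The freedom to choose between these two points extends our reach to $L+d$, with no additional gap. Thus $A$ multiplies $L$ by about $1+|A|/U$, and sets of total size $O(U\log U)$ bring $L$ up to $U$. From there on, single items are small enough to continue the process.

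This is Lemma~\ref{lem:dense}, the main new step. Three further parts of~\cite{CLMZ24} disappear along with the Szemer\'edi--Vu theorem.
\begin{itemize}
\item There is no second algorithm that builds partial levels in order to recover a solution. A greedy choice between the two points of each pair gives the subset.
\item There is no estimation of density or of sumset sizes. We compute the sets of a level one by one and stop once their total size is too large. An early stop based on total size is also used in~\cite{CLMZ25}.
\item There is no modified two-layer color coding. We use only the first layer of Bringmann's method~\cite{Bri17}, a single assignment of items to random buckets.
\end{itemize}

\subsection{Further Related Work}
Splitting instances into sparse and dense ones follows Galil and Margalit~\cite{GM91} and Bringmann and Wellnitz~\cite{BW21}. Chen, Mao, and Zhang~\cite{CMZ25} construct long progressions in sumsets explicitly. They too grow a structure by adding pairs with suitable differences, but they aim at an exact progression. Our Lemma~\ref{lem:greedy} is the classical argument for complete sequences~\cite{Bro61}. Lemma~\ref{lem:bucket} combines the divide-and-conquer of Koiliaris and Xu~\cite{KX19} with a disjointness observation that appears in Chan~\cite{Cha26}.

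Exact Subset Sum was recently solved in time almost linear in $n$ plus the largest item~\cite{JM26,CMZ26}, by means of inverse theorems for subset sums and convex geometry. We use none of this. For other recent simplifications in the area, see Vaughn~\cite{Vau26}.

\subsection{Paper Organization}
Section~\ref{sec:pre} fixes the parameters and reduces Theorem~\ref{thm:main} to items of similar size. Section~\ref{sec:approx} computes approximate subset sums for such items, and Section~\ref{sec:recover} turns each of them into a subset. Section~\ref{sec:conclusion} has closing remarks. Appendix~\ref{app:sumset}, which the main text does not rely on, derives the sumset routine from the Fast Fourier Transform (FFT).

\section{Preliminary}\label{sec:pre}

\subsection{Notation and Definitions}
Logarithms are binary, and $\eps\le 1/2$. Items of equal value are regarded as distinct. As usual, arithmetic on numbers of $O(\log(nt/\eps))$ bits takes constant time.

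Let $h=\Theta(\log(n/\eps))$ be a power of two, let $M$ be the least power of two with $M\ge 8h^2/\eps$, and let $U=2hM$. Both $M$ and $U$ are $\tO(1/\eps)$. We take the constant in $h$ so large that
\begin{equation}\label{eq:param}
 \log(2U)\le h \qquad\text{and}\qquad hM2^{-h}\le (n/\eps)^{-c}.
\end{equation}

Discard all items larger than $t$. If the remaining items sum to at most $t$, return them. Otherwise $\Sigma(Y^*)\ge t/2$, as one sees by taking items in decreasing order until the next one does not fit. Now multiply everything by $M/t$. From here on, the target is $M$, the items are rationals in $(0,M]$ with a common denominator, and $\Sigma(Y^*)\ge M/2$.

\begin{definition}
A \emph{summary} of a multi-set $X$ is a set $T\subseteq\{0,\dots,2M\}$ together with a procedure that, given any $y\in T$, returns in $\tO(n+M)$ time a subset $W\subseteq X$ with $|\Sigma(W)-y|\le 2h$. The summary \emph{covers} a subset $Y\subseteq X$ if $|\Sigma(Y)-y|\le 2h$ for some $y\in T$.
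\end{definition}

A union of summaries of $X$ is again a summary of $X$.

\subsection{Sumset}
Let $A+B=\{a+b:a\in A,\ b\in B\}$. Sumsets can be computed in time near-linear in their size. This was first done, with randomization, by Cole and Hariharan~\cite{CH02}.

\begin{lemma}[Bringmann, Fischer, and Nakos~\cite{BFN22}]\label{lem:sumset}
Given nonempty sets $A,B\subseteq\{0,\dots,U\}$, one can compute $A+B$ deterministically in $O(|A+B|\,\mathrm{polylog}\,U)$ time.
\end{lemma}

We keep all computed sets as sorted lists, so a sum can be split by scanning one list and searching the other.

\begin{observation}\label{obs:split}
Given $s$, in $\tO(|A|)$ time we can find $a\in A$ and $b\in B$ with $a+b=s$, or tell that there are none.
\end{observation}

\subsection{Problem Reduction}
Say that a subset $Y$ of $X$ has \emph{order} $k$ if $k$ is the least number in $\{1,2,4,\dots\}$ with $k\ge\min(|Y|,|X\setminus Y|)$.

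\begin{definition}[The Reduced Problem $\mathrm{RP}(u,k)$]
Let $u\ge2$ and $k\ge1$ be powers of two with $ku\le 2M$. Given a multi-set $X$ of at most $n$ items in $(u/2,u]$, compute a summary of $X$ such that each fixed $Y\subseteq X$ of order $k$ with $\Sigma(Y)\le M$ is covered with probability at least $1-M2^{-h}$.
\end{definition}

\begin{lemma}\label{lem:reduce}
If $\mathrm{RP}(u,k)$ can always be solved in $\tO(n+M)$ time, then Theorem~\ref{thm:main} holds.
\end{lemma}
\begin{proof}
Let $X_1$ consist of the items in $(0,1]$, and for $u=2,4,\dots,M$ let $X_u$ consist of those in $(u/2,u]$. By~\eqref{eq:param} there are at most $h$ such classes.

Let $T_1$ be the set of integers in $[0,\min(\Sigma(X_1),2M)]$. Every $y\in T_1$ is within $1$ of a prefix sum of $X_1$, so $T_1$ is a summary of $X_1$. It covers $Y^*\cap X_1$. For $u\ge2$, solve $\mathrm{RP}(u,k)$ on $X_u$ for $k=1,2,4,\dots,2M/u$, and let $T_u$ be the union of $\{0\}$ and the resulting summaries. Since $|Y^*\cap X_u|\le 2M/u$, the order of $Y^*\cap X_u$ in $X_u$ is among the values tried. So with probability at least $1-hM2^{-h}\ge 1-(n/\eps)^{-c}$, every $T_u$ covers $Y^*\cap X_u$.

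Compute $T=T_1+T_2+T_4+\dots+T_M\subseteq\{0,\dots,U\}$ by Lemma~\ref{lem:sumset}, and let $y$ be its largest element not exceeding $M+2h^2$. Use Observation~\ref{obs:split} to write $y=\sum_u y_u$ with $y_u\in T_u$. Recover a subset of $X_u$ for each $y_u$, and return the union $Y$ of these subsets. The total time is $\tO(n+M)$, and $|\Sigma(Y)-y|\le 2h^2$.

If every $T_u$ covers $Y^*\cap X_u$, then $T$ has an element within $2h^2$ of $\Sigma(Y^*)$, so $y\ge\Sigma(Y^*)-2h^2$. Hence
\[
 \Sigma(Y^*)-4h^2\le\Sigma(Y)\le M+4h^2 .
\]
As $4h^2\le\eps M/2\le\eps\Sigma(Y^*)$, this implies~\eqref{eq:weak}.
\end{proof}

In the next two sections, $X$ is an instance of $\mathrm{RP}(u,k)$. Note that $k\le M$.

\section{Approximating the Set of Subset Sums}\label{sec:approx}

\subsection{Random Buckets}
Put each item into one of $k$ buckets, uniformly and independently. Call a subset \emph{spread} if it has at most $h$ items in every bucket. A fixed subset of at most $k$ items fails to be spread with probability at most
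\begin{equation}\label{eq:spread}
 k\binom{k}{h+1}k^{-(h+1)}\le\frac{k}{(h+1)!}\le M2^{-h}.
\end{equation}
Inside a bucket we therefore need only sums of at most $h$ items.

\begin{lemma}\label{lem:bucket}
Let $Z$ be a multi-set of at most $n$ integers in $[0,2M]$, and let $A$ be the set of sums of its subsets of size at most $h$. We can compute $A$ in $\tO(|Z|+|A|)$ time. Within the same time we can find such a subset for a given $a\in A$.
\end{lemma}
\begin{proof}
Let $S_j(Z)$ be the set of sums of subsets of size exactly $j$, and let $\sigma(Z)=\sum_{j=0}^h|S_j(Z)|\le(h+1)|A|$. We compute $S_0(Z),\dots,S_h(Z)$, which is trivial if $|Z|\le1$. Otherwise split $Z$ in sorted order into a lower half $Z'$ and an upper half $Z''$, recurse on both, and use
\[
 S_j(Z)=\bigcup_{i=0}^{j}\bigl(S_i(Z')+S_{j-i}(Z'')\bigr).
\]
Each sumset on the right is contained in $S_j(Z)$, so by Lemma~\ref{lem:sumset} this step takes $\tO(\sigma(Z))$ time.

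The sets $S_j(Z')$ and $S_j(Z'')$ lie in $S_j(Z)$. They share at most one element, because no element of the first exceeds an element of the second. Thus $\sigma(Z')+\sigma(Z'')\le\sigma(Z)+h+1$. There are at most $|Z|$ splits in all, so at each of the $O(\log n)$ depths of the recursion the values of $\sigma$ add up to at most $\sigma(Z)+(h+1)|Z|$. This gives the time bound. To find a subset, follow the recursion downwards, applying Observation~\ref{obs:split} for each $i$ at every step.
\end{proof}

\subsection{Sparse and Dense Tree Levels}
Make the buckets the leaves of a complete binary tree, and let $X_v$ consist of the items below the node $v$. \emph{Level $\ell$} is the level that has $\ell$ nodes, so the leaves form level $k$ and the root forms level $1$. Every spread subset $Y\subseteq X_v$ gets an integer \emph{label}
\[
 f_v(Y)=
 \begin{cases}
  \sum_{x\in Y}\lfloor kx\rfloor & \text{if $v$ is a leaf,}\\[3pt]
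  \bigl\lfloor\bigl(f_{v'}(Y\cap X_{v'})+f_{v''}(Y\cap X_{v''})\bigr)/2\bigr\rfloor & \text{if $v$ has children $v'$ and $v''$.}
 \end{cases}
\]
Let $A_v$ be the set of all labels at $v$. At a leaf, $A_v$ is the set that Lemma~\ref{lem:bucket} computes from the integers $\lfloor kx\rfloor\le ku\le 2M$. At any other node,
\begin{equation}\label{eq:merge}
 A_v=\{\lfloor s/2\rfloor : s\in A_{v'}+A_{v''}\}.
\end{equation}
By induction, $0\in A_v\subseteq\{0,\dots,U\}$ for all $v$.

\begin{lemma}\label{lem:label}
If $v$ is in level $\ell$ and $Y\subseteq X_v$ is spread, then $0\le \ell\,\Sigma(Y)-f_v(Y)\le 2h$.
\end{lemma}
\begin{proof}
At a leaf the difference lies in $[0,h]$. At any other node it is the average of the differences at the two children, which are in level $2\ell$, plus $0$ or $1/2$. The tree has height $\log k\le h$.
\end{proof}

Call level $\ell$ \emph{dense} if its sets $A_v$ have total size more than $16h^2U$, and \emph{sparse} otherwise. Since $|A_v|\le 2U$, a dense level has $\ell\ge 8h$.

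\subsection{Putting Things Together}
Algorithm~\ref{alg:main} computes the tree from the bottom up and stops inside the first dense level.

\begin{algorithm}[ht]
\caption{The set $T$ for $\mathrm{RP}(u,k)$}\label{alg:main}
\begin{algorithmic}[1]
\State put the items into $k$ random buckets
\For{$\ell=k,k/2,\dots,1$ and each node $v$ in level $\ell$}
 \State compute and store $A_v$, by Lemma~\ref{lem:bucket} if $\ell=k$ and by~\eqref{eq:merge} otherwise
 \If{the sets stored for level $\ell$ have total size more than $16h^2U$}
  \State\Return all $y\in\{0,\dots,2M\}$ with $ku/4\le y\le\Sigma(X)-ku/4$\label{line:dense}
 \EndIf
\EndFor
\State\Return $\{0,\dots,2M\}\cap\{a,\ \lfloor\Sigma(X)\rfloor-a : a\in A_{\mathrm{root}}\}$\label{line:sparse}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cover}
Algorithm~\ref{alg:main} runs in $\tO(n+M)$ time and stores sets $A_v$ of total size $\tO(M)$. For each fixed $Y\subseteq X$ of order $k$ with $\Sigma(Y)\le M$, its output $T$ has an element within $2h$ of $\Sigma(Y)$ with probability at least $1-M2^{-h}$.
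\end{lemma}
\begin{proof}
The sets stored for one level have total size at most $16h^2U+2U=\tO(M)$. A leaf costs $\tO(|X_v|+|A_v|)$ time. Any other node costs $\tO(|A_v|)$ time by Lemma~\ref{lem:sumset}, because $|A_{v'}+A_{v''}|\le 2|A_v|$. Summing over the $1+\log k$ levels gives the first claim.

One of $Y$ and $X\setminus Y$ has at most $k$ items. By~\eqref{eq:spread} it is spread with probability at least $1-M2^{-h}$. Assume that it is.

Suppose that the algorithm returns in line~\ref{line:dense}. Then $k\ge 8h$, so both $Y$ and $X\setminus Y$ have more than $k/2$ items, each larger than $u/2$. Hence $ku/4\le\Sigma(Y)\le\Sigma(X)-ku/4$. As $ku/4$ is an integer, $\lfloor\Sigma(Y)\rfloor\in T$.

Suppose that it returns in line~\ref{line:sparse}. Put $y=f_{\mathrm{root}}(Y)$ if $Y$ is spread, and $y=\lfloor\Sigma(X)\rfloor-f_{\mathrm{root}}(X\setminus Y)$ otherwise. By Lemma~\ref{lem:label} with $\ell=1$, we have $y\ge0$ and $|\Sigma(Y)-y|\le2h$. In particular $y\le 2M$, so $y\in T$.
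\end{proof}

\section{Recovering a Solution}\label{sec:recover}
It remains to supply the procedure that makes $T$ a summary.

\subsection{Tracing Back}\label{sec:trace}
Given a stored set $A_v$ and $a\in A_v$, we can find a spread $Y\subseteq X_v$ with $f_v(Y)=a$. At a leaf, use Lemma~\ref{lem:bucket}. At any other node, use Observation~\ref{obs:split} to write $2a$ or $2a+1$ as a sum of labels at the two children, and recurse. Nodes of one level have disjoint subtrees, so doing this once for each stored node of a level takes $\tO(n+M)$ time in total.

This settles the case where the algorithm returns in line~\ref{line:sparse}. Trace $a\in A_{\mathrm{root}}$ back to a subset $Y$. Return $Y$ for the element $a$, and $X\setminus Y$ for the element $\lfloor\Sigma(X)\rfloor-a$. By Lemma~\ref{lem:label}, the error is at most $2h$.

\subsection{Density and Complete Sequences}
A sequence of nonnegative reals $d_1,\dots,d_r$ is \emph{$m$-complete} if $d_i\le m+d_1+\dots+d_{i-1}$ for every $i$.

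\begin{lemma}\label{lem:greedy}
Let $d_1,\dots,d_r$ be $m$-complete and let $0\le z\le m+\sum_i d_i$. In $O(r)$ time we can find $I\subseteq\{1,\dots,r\}$ with $z-m\le\sum_{i\in I}d_i\le z$.
\end{lemma}
\begin{proof}
For $i=r,\dots,1$, if $d_i\le z$, add $i$ to $I$ and subtract $d_i$ from $z$. In either case, $0\le z\le m+d_1+\dots+d_{i-1}$ holds after step $i$. So $0\le z\le m$ at the end.
\end{proof}

The next lemma is the substitute for the Szemer\'edi--Vu theorem.

\begin{lemma}\label{lem:dense}
Let $A_1,\dots,A_m\subseteq\{0,\dots,U\}$ be nonempty sets with $\sum_i|A_i|>2U\log(2U)$. In $\tO(\sum_i|A_i|)$ time we can find $a_i\le b_i$ in each $A_i$ such that the differences $d_i=b_i-a_i$ form an $m$-complete sequence with $m+\sum_i d_i\ge U$.
\end{lemma}
\begin{proof}
Let $L_0=m$. For $i=1,\dots,m$, choose $a_i\le b_i$ in $A_i$ so that $d_i$ is as large as possible subject to $d_i\le L_{i-1}$, and set $L_i=L_{i-1}+d_i$. This takes one binary search per element of $A_i$. The sequence is $m$-complete by construction.

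Suppose that $L_m<U$. Then $[0,U]$ can be covered by at most $2U/L_{i-1}$ intervals of length $L_{i-1}$. By the choice of $d_i$, any two elements of $A_i$ in the same interval differ by at most $d_i$, so each interval holds at most $d_i+1$ of them. Since $\theta\le\log(1+\theta)$ for $\theta\in[0,1]$, we get
\[
 \frac{|A_i|}{2U}\le\frac{d_i}{L_{i-1}}+\frac1{L_{i-1}}\le\log\frac{L_i}{L_{i-1}}+\frac1m .
\]
Summing over $i$ gives $\sum_i|A_i|\le 2U(\log U+1)$, a contradiction.
\end{proof}

\subsection{Tackling Dense Levels}

\begin{lemma}\label{lem:recover}
Suppose that Algorithm~\ref{alg:main} returns in line~\ref{line:dense}. Given $y\in T$, in $\tO(n+M)$ time we can find $W\subseteq X$ with $|\Sigma(W)-y|\le1$.
\end{lemma}
\begin{proof}
Let the algorithm stop in level $\ell$. Recall that $\ell\ge8h$, so $\ell/(8h)$ is a positive integer. Among the sets stored for this level take the $\ell/(8h)$ largest, or all of them if there are fewer. Call them $A_1,\dots,A_m$. They carry at least a $1/(8h)$ fraction of the stored total, so
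\[
 \sum_i|A_i|>2hU\ge2U\log(2U).
\]
Let $a_i,b_i,d_i$ be given by Lemma~\ref{lem:dense}. Trace $a_i$ and $b_i$ back to spread subsets $P_i$ and $Q_i$, and let $G=\bigcup_i(P_i\cup Q_i)$. A node in level $\ell$ lies above $k/\ell$ buckets, so $|G|\le 2m\cdot hk/\ell\le k/4$ and $\Sigma(G)\le ku/4$. The definition of $T$ now gives
\begin{equation}\label{eq:middle}
 \Sigma(G)\le y\le\Sigma(X\setminus G).
\end{equation}

Append to $d_1,\dots,d_m$ the numbers $\ell x$ for all items $x\in X\setminus G$. The sequence stays $m$-complete, because $\ell x\le ku\le U\le m+\sum_i d_i$. Let $z=\ell y-\sum_i a_i$. Lemma~\ref{lem:label} gives $\sum_i a_i\le\ell\sum_i\Sigma(P_i)\le\ell\,\Sigma(G)$, so~\eqref{eq:middle} yields $0\le z\le\ell\,\Sigma(X\setminus G)$. Hence Lemma~\ref{lem:greedy} applies. It finds $I\subseteq\{1,\dots,m\}$ and $R\subseteq X\setminus G$ with
\[
 \ell y-m\ \le\ \sum_{i\in I}b_i+\sum_{i\notin I}a_i+\ell\,\Sigma(R)\ \le\ \ell y .
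\]

Let $W$ be the union of $R$, the sets $Q_i$ with $i\in I$, and the sets $P_i$ with $i\notin I$. This union is disjoint, since $R$ avoids $G$ and the other sets come from different nodes of one level. By Lemma~\ref{lem:label}, $\ell\,\Sigma(W)$ exceeds the middle expression above by an amount in $[0,2hm]$. Therefore $|\Sigma(W)-y|\le 2hm/\ell\le1/4$. Every step takes $\tO(n+M)$ time.
\end{proof}

By Section~\ref{sec:trace} and Lemma~\ref{lem:recover}, the output of Algorithm~\ref{alg:main} is always a summary of $X$. By Lemma~\ref{lem:cover}, it solves $\mathrm{RP}(u,k)$ in $\tO(n+M)$ time. With Lemma~\ref{lem:reduce}, this proves Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}
Near-linear weak approximation of Subset Sum needs no structure theorem for sumsets. Randomness enters only through the choice of buckets, and it affects only the lower bound in~\eqref{eq:weak}: the time bound and the upper bound hold in every run. We have not optimized the logarithmic factors, and we do not reprove the deterministic result of~\cite{CLMZ25}. It would be interesting to have an equally short deterministic algorithm.

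\appendix
\section{Computing Sparse Sumsets}\label{app:sumset}
A Monte Carlo version of Lemma~\ref{lem:sumset} is enough for Theorem~\ref{thm:main}, and it follows quickly from the FFT. We recall the known argument, which combines hashing modulo primes with scaling (see~\cite{CL15,BN21a}).

Let $A_j=\{\lfloor a/2^j\rfloor:a\in A\}$, define $B_j$ likewise, and let $C_j=A_j+B_j$. The number $\lfloor a/2^j\rfloor+\lfloor b/2^j\rfloor$ equals $\lfloor(a+b)/2^j\rfloor$ or is one less, so $|C_j|\le2|A+B|$. We start from $C_{\log(2U)}=\{0\}$ and work down to $C_0=A+B$.

Given $C_{j+1}$, the set $D=\{2s,2s+1,2s+2:s\in C_{j+1}\}$ contains $C_j$. Choose $p$ at random among the first $4h|D|$ primes, so that $p=\tO(|D|)$. One FFT gives the residues of $A_j+B_j$ modulo $p$. Reject every element of $D$ whose residue is not among them. No element of $C_j$ is rejected. An element $z\in D\setminus C_j$ survives only if $p$ divides $z-s$ for some $s\in C_j$. Each such difference is nonzero and at most $4U$ in absolute value, so it has at most $2h$ prime factors. Thus $z$ survives with probability at most $1/2$.

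After $O(\log(n/\eps))$ independent trials for each $j$, we obtain $A+B$ in $\tO(|A+B|)$ time, except with probability $(n/\eps)^{-c'}$ for any desired constant $c'$. The primes are sieved once, in $\tO(U)$ time. The whole scheme computes $\tO(n+M)$ sumsets, so a union bound applies, and a run that exceeds the time bound is aborted and counted as a failure.

\end{document}
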